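\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On homeomorphisms of Golomb spaces and of their open subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em Golomb space} $G(R)$ of a Dedekind domain $R$ is the set $R\setminus\{0\}$ with the topology generated by the coprime cosets. The classical Golomb space $\IN_\tau$ is the subspace of positive integers in $G(\IZ)$. We prove that every homeomorphism between superconnected open subspaces of $\IN_\tau$ is the identity, although $\IN_\tau$ has a base of homogeneous open sets. We also prove that every homeomorphism $G(R)\to G(S)$ is a ring isomorphism followed by multiplication by a unit, whenever $S$ is a finitely generated Dedekind domain (for example, the ring of integers of a number field) or a polynomial ring over a field of positive characteristic. On the other hand, there are continuum many non-isomorphic countable principal ideal domains with the same Hausdorff Golomb space. This answers questions of Clark, Lebowitz-Lockard and Pollack, and of Spirito.
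\end{abstract}

\maketitle

The arithmetic progressions $\{a+bn:n\ge0\}$ with coprime $a,b$ generate a connected Hausdorff topology $\tau$ on the set $\IN$ of positive integers. The resulting {\em Golomb space} $\IN_\tau$ goes back to Brown \cite{Brown} and Golomb \cite{Golomb}. Banakh, Mioduszewski and Turek \cite[Theorem 5.1]{BMT} showed that its homeomorphisms fix $1$, permute the primes, and respect prime divisors and powers. They asked whether $\IN_\tau$ is rigid, and this was confirmed by Banakh, Spirito and Turek \cite{BST}. Rigidity was then proved for the Kirch topology \cite{Kirch} and, by Meng \cite{Meng}, for a family of topologies interpolating between the two.

Every domain $R$ has a Golomb space $G(R)$, see \cite{KP}, \cite{CLP}. Clark, Lebowitz-Lockard and Pollack \cite{CLP} asked whether non-isomorphic Dedekind domains with infinitely many maximal ideals can have homeomorphic Golomb spaces. Spirito \cite{S1} merged this with the rigidity problem into one question: for two such domains, is every homeomorphism $G(R)\to G(S)$ of the form $x\mapsto u\sigma(x)$, with a unit $u$ and a ring isomorphism $\sigma$? He gave an affirmative answer for $S=\IZ$ and $R\subset\overline\IQ$ in \cite{S1}. In \cite{S3} he did so for $R=S=k[X]$, where $k$ is an infinite field of positive characteristic such that irreducible polynomials are dense in $G(k[X])$. By \cite{S2}, \cite{S3}, the space $G(k[X])$ also distinguishes $k[X]$ from other polynomial rings when $k$ is algebraic over a finite field.

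Here we answer Spirito's question affirmatively, with $R$ arbitrary, when $S$ is finitely generated as a ring. The same holds when $S$ is the coordinate ring of an affine open part of a smooth projective curve over any field of positive characteristic, or over a finitely generated or $p$-adic field (Theorem~\ref{mainR}). The homeomorphism only needs to be defined between superconnected open subspaces. In particular, we strengthen the rigidity of $\IN_\tau$: a superconnected open subspace of $\IN_\tau$ has no open embedding into $\IN_\tau$ other than the inclusion (Theorem~\ref{mainN}). In the last section we show that superconnectedness cannot be omitted, and that for general Dedekind domains Spirito's question has a negative answer. For curves over arbitrary fields of characteristic zero our result is incomplete: we prove that $\sigma$ is multiplicative, but obtain its additivity only under extra assumptions.

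\section{Preliminaries and notations}

All Dedekind domains are assumed to have infinitely many maximal ideals, which we call {\em primes}, and all ideals are assumed to be non-zero. Let $R$ be a Dedekind domain with fraction field $K$. A prime $P$ defines a valuation $v_P$ and the $P$-adic topology on $K$. An element $t$ is a {\em $P$-unit} if $v_P(t)=0$. For $t\in K^\times$ we put $\Pi_t=\{P:v_P(t)\ne0\}$.

A coset $a+I$ is {\em coprime} if $aR+I=R$. The space $G(R)$ is the set $R\setminus\{0\}$ with the Hausdorff topology whose base consists of the traces of coprime cosets. The space $\IN_\tau$ is a subspace of $G(\IZ)$.

To treat both at once, by a {\em Golomb monoid} of $R$ we mean either $M=G(R)$ or, for $R=\IZ$, $M=\IN_\tau$. The subgroup of $K^\times$ generated by $M$ is denoted by $\langle M\rangle$. Note that $M=R\cap\langle M\rangle$ and that $M$ meets every coset of every ideal.

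\begin{definition}
A Dedekind domain $S$ is {\em arithmetic} if it is of one of the following two kinds.
\begin{itemize}
\item A {\em number ring}: the ring of $\Sigma$-integers of a number field, for a finite (possibly empty) set $\Sigma$ of finite places.
\item A {\em function ring over a field $k$}: the ring of functions regular outside $\Sigma$ on a smooth projective geometrically connected curve $C$ over $k$, for a finite non-empty set $\Sigma$ of closed points.
\end{itemize}
\end{definition}

The Dedekind domains that are finitely generated as rings are exactly the number rings and the function rings over finite fields. The ring $k[X]$ is a function ring for every field $k$.

\begin{definition}
A field $k$ is {\em admissible} if it has positive characteristic, or if in every finite extension of $k$ the only non-zero element that is an $m$-th power for all $m\in\IN$ is $1$.
\end{definition}

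Finitely generated fields and finite extensions of $\IQ_p$ are admissible.

Besides the Chinese Remainder Theorem, the unit theorem, the Riemann--Roch theorem and the residue theorem, we need three classical results. The first is the theorem on primes in ray classes, see \cite[VII.13.2]{N} and \cite[Ch.~9]{Rosen}.

\begin{theorem}[Dirichlet]\label{Dirichlet}
In a number ring, or in a function ring over a finite field, every coprime coset contains a generator of a prime ideal. In $\IZ$ this generator can be taken positive.
\end{theorem}

The second is Th\'eor\`eme 1 of \cite{Ch}.

\begin{theorem}[Chevalley]\label{Chevalley}
Let $\Delta$ be a finitely generated subgroup of the multiplicative group of a number field, and let $m,b\in\IN$. There is $a\in\IN$, coprime with $b$, such that every $t\in\Delta$ with $t\equiv1\pmod a$ is the $m$-th power of an element of $\Delta$.
\end{theorem}

The third is Hilbert's irreducibility theorem, see \cite[12.2.3 and 13.4.2]{FJ}.

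\begin{theorem}[Hilbert]\label{Hilbert}
Let $k_0$ be a finitely generated field of characteristic zero and $k_1$ be a finite extension of $k_0$. Let $Z\to A$ be an irreducible finite \'etale cover of a non-empty open subset $A$ of an affine space over $k_1$. Then the fiber over some point of $A$ with coordinates in $k_0$ is irreducible over $k_1$.
\end{theorem}

\section{Superconnected subspaces of Golomb spaces}

Following \cite{BMT}, we call a space {\em superconnected} if the closures of any finitely many non-empty open sets have a common point. Such spaces are connected. This section describes the superconnected open subspaces of a Golomb monoid and shows that their topology remembers the primes.

Call a set $Y\subset G(R)$ {\em thick} if it meets every coset of every ideal, coprime or not. A thick set has infinite intersection with every coset, so it is dense. The closure formula of \cite{BMT} and \cite{CLP} remains true in thick subspaces.

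\begin{lemma}\label{closure}
If $Y$ is thick and $a+I$ is a coprime coset, then the closure of $Y\cap(a+I)$ in $Y$ equals
$$Y\cap\bigcap_{P\supset I}\big(P\cup(a+P^{v_P(I)})\big).$$
\end{lemma}

\begin{proof}
Let $z\in Y$. Since $Y$ is thick, a coprime coset $z+J$ meets $Y\cap(a+I)$ if and only if $z-a\in I+J$. This holds for all $J$ coprime with $z$ if and only if $v_P(z-a)\ge v_P(I)$ for every prime $P\supset I$ with $z\notin P$.
\end{proof}

So the closure of a non-empty open subset of $Y$ contains $Y\cap I$ for some ideal $I$. Hence every thick subspace is superconnected.

\begin{lemma}\label{thick}
For a non-empty open subset $U$ of a Golomb monoid $M$ the following conditions are equivalent:
\begin{enumerate}
\item $U$ is superconnected;
\item $U$ meets every finite intersection of primes;
\item $U$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Ra(2)$. For each prime $P$ the open set $U$ contains two distinct points $x,y\notin P$. The sets $P\cup(x+P^n)$ and $P\cup(y+P^n)$ have closed traces on $U$, and for large $n$ their intersection is $P$. So $x$ and $y$ have neighborhoods whose closures meet only inside $P$. Apply superconnectedness to these neighborhoods for finitely many primes $P$.

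$(2)\Ra(3)$. Given a coset $a+I$, choose $w\in U$ lying in all primes that contain $I$. Then $M\cap(w+J)\subset U$ for some ideal $J$ coprime with $w$, and hence with $I$. The intersection $(w+J)\cap(a+I)$ is a coset, so it meets $M$.

The implication $(3)\Ra(1)$ was noted above.
\end{proof}

\begin{lemma}\label{filter}
If $U,U'$ are thick open subsets of $M$ and $a\in M$, then $U\cap U'$ and $a^{-1}U=\{x\in M:ax\in U\}$ are thick and open.
\end{lemma}

\begin{proof}
Multiplication by $a$ is continuous, so both sets are open. We check that they meet each ideal $I$. For $a^{-1}U$ this holds because $U$ meets $aI$. Next, choose $w\in U\cap I$ and a coprime coset $w+J$ with $M\cap(w+J)\subset U$. The set $(w+J)\cap I$ contains a coset, so it meets $U'$.
\end{proof}

For whole Golomb spaces the next proposition is due to Spirito \cite{S1}, \cite{S2}, extending \cite{BMT}. The last paragraph of its proof is his argument.

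\begin{proposition}\label{primes}
Let $R,S$ be Dedekind domains and $h:Y\to Y'$ be a homeomorphism between thick subspaces of $G(R)$ and $G(S)$. There is a bijection $P\mapsto P'$ between the primes of $R$ and of $S$ such that $h(Y\cap P)=Y'\cap P'$, and $h:Y\setminus P\to Y'\setminus P'$ is a homeomorphism for the $P$-adic and $P'$-adic topologies.
\end{proposition}

\begin{proof}
Call a finite set $E\subset Y$ {\em full} if for every non-empty open $W\subset Y$ the points $e\in E$ have neighborhoods $O_e$ with $\bigcap_{e\in E}\overline{O_e}\subset\overline W$. This notion is topological. We claim that $E$ is full if and only if $|E\setminus P|\ge2$ for every prime $P$.

Assume the latter condition. By Lemma~\ref{closure}, $\overline W$ contains the trace of a finite intersection of primes. For each of these primes $P$, two points of $E\setminus P$ have neighborhoods whose closures meet only inside $P$. So $E$ is full.

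Conversely, let $E\setminus P\subset\{x\}$ for some prime $P$ and some $x\in R\setminus P$. Choose $a\notin P\cup(x+P^2)$ and put $W=Y\cap(a+P^2)$. Consider any basic neighborhoods $O_e=Y\cap(e+I_e)$. Choose $z\in Y$ congruent to $x$ modulo a high power of $P$ and lying in all other primes that contain some $I_e$. Since $I_e\subset P$ is possible only for $e=x$, Lemma~\ref{closure} gives $z\in\bigcap_e\overline{O_e}$ and $z\notin\overline W$. The claim is proved.

If a set $A\subset Y$ has $|A\setminus P|\ge2$ for all $P$, then it contains a full set: take distinct $x,y\in A$ and add two points of $A\setminus P$ for each $P\in\Pi_{xy}$. Therefore the maximal subsets of $Y$ containing no full set are exactly the sets $(Y\cap P)\cup\{x\}$ with $x\in Y\setminus P$. Two such sets have finite symmetric difference if and only if they come from the same $P$, and the intersection of all those coming from $P$ is $Y\cap P$. This yields the bijection $P\mapsto P'$.

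It remains to show that the $P$-adic topology of $Y\setminus P$ is generated by the clopen subsets of the subspace $Y\setminus P$ of $G(R)$. The traces of the cosets of $P^n$ are clopen there. Conversely, let $\Omega$ be clopen in $Y\setminus P$ and $x\in\Omega$. Then $\Omega$ contains a basic set $Y\cap(x+P^nI)$ with $n\ge1$ and $I\not\subset P$. Suppose that some $y\in Y\cap(x+P^n)$ lies outside $\Omega$. Then $\Omega$ misses a basic set $Y\cap(y+P^mJ)$ with $m\ge n$ and $J\not\subset P$. By Lemma~\ref{closure}, any point of $Y\cap(y+P^m)\cap IJ$ lies in $Y\setminus P$ and in the closures of both basic sets, which is impossible. So $Y\cap(x+P^n)\subset\Omega$.
\end{proof}

\section{Continuous maps creating no new prime divisors}

Golomb spaces have many continuous self-maps \cite[\S4]{BMT}. The following theorem says that only monomials among them create no new prime divisors.

\begin{theorem}\label{monomial}
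Let $S$ be an arithmetic domain with fraction field $L$, let $U$ be a thick open subset of a Golomb monoid of $S$, and let $T$ be a finite set of primes. Assume that a map $\varphi:U\to L^\times$ has the following property: for each prime $P\notin T$, the restriction $\varphi|U\setminus P$ takes values in the $P$-units and is continuous for the $P$-adic topology of $L$. Then there are $c\in L^\times$ and $n\in\IZ$ such that $\varphi(x)=cx^n$ for all $x\in U$.
\end{theorem}

For number rings this is Lemma~\ref{numbers}, and for function rings it is Lemma~\ref{functions}. The idea of evaluating such a map at nearby prime elements comes from \cite[Lemma 5.10]{BMT}.

\begin{lemma}\label{numbers}
Theorem~\ref{monomial} holds for number rings.
\end{lemma}

\begin{proof}
By the unit theorem, the group $\Gamma=\{t\in L^\times:\Pi_t\subset T\}$ is finitely generated. Fix $x\in U$ and $m\in\IN$, and let $\Delta_x$ be the group generated by $\Gamma$, $x$ and $\varphi(x)$. Apply Theorem~\ref{Chevalley} to $\Delta_x$ and $m$, obtaining a modulus $a$ coprime with all places in $\Sigma\cup T\cup\Pi_x$. On some neighborhood $W$ of $x$ we have $z\equiv x$ and $\varphi(z)\equiv\varphi(x)$ modulo $a$. Consequently,
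\begin{equation}\label{transfer}
\text{if $z\in W$ and $\varphi(z)=\gamma z^n$ with $\gamma\in\Gamma$, $n\in\IZ$, then $\varphi(x)\in\gamma x^n\Delta_x^m$.}
\end{equation}

By Theorem~\ref{Dirichlet}, $W$ contains a generator $z$ of a prime ideal. Since $\Pi_{\varphi(z)}\subset T\cup\Pi_z$, we have $\varphi(z)\in\Gamma z^\IZ$. So $\varphi(x)\in\Gamma x^\IZ\Delta_x^m$ for every $m$. The finitely generated group $\Delta_x/\Gamma x^\IZ$ has no non-trivial element divisible by all $m$. Hence $\varphi(x)\in\Gamma x^\IZ$ and $\Delta_x=\Gamma x^\IZ$.

The set $U_0=U\setminus\Gamma$ is thick, because every coset meets some prime outside $T$ in a coset. For $x\in U_0$ the product $\Gamma x^\IZ$ is direct, so $\varphi(x)=\gamma(x)x^{n(x)}$ with unique $\gamma(x)\in\Gamma$ and $n(x)\in\IZ$. By \eqref{transfer}, the image of $(\gamma(x),n(x))$ in $\Gamma/\Gamma^m\times\IZ/m\IZ$ is locally constant on $U_0$. Since $U_0$ is connected, this image is constant. As $m$ is arbitrary, $\gamma(x)=c$ and $n(x)=n$ are constant on $U_0$. Finally, $U_0$ is dense, so \eqref{transfer} gives $\varphi(x)\in\bigcap_m cx^n\Delta_x^m=\{cx^n\}$ for every $x\in U$.
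\end{proof}

For the rest of this section $S$ is a function ring over a field $k$ of characteristic $p\ge0$, and $g$ is the genus of the curve $C$. Prime elements need not be dense now, and we replace them with sufficiently general elements.

Points and differentials of $C$ are taken over an algebraic closure $\bar k$, and $\bar L$ is the function field of $C$ over $\bar k$. Put $F=L$ if $k$ is finite, and $F=\bar L$ otherwise. Recall that $\dlog f=df/f$ has at most simple poles, with residue $\ord_af$ at a point $a$.

Call a map $\varphi:U\to F^\times$ {\em tame} if there is a finite set $T$ of points, including those over $\Sigma$, with the following property: whenever $b\notin T$, $x\in U$ and $x(b)\neq0$, we have $\ord_b\varphi(x)=0$, and $\varphi$ is continuous at $x$ for the $b$-adic topology of $F$. The map in Theorem~\ref{monomial} is tame.

Fix a tame $\varphi$ and such a set $T$. A {\em type} of $x\in U$ is a pair $(n,\omega)$, where $n\in\IZ/p\IZ$ and $\omega$ is a differential regular outside $T$, such that
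$$\dlog\varphi(x)=n\dlog x+\omega .$$
So $x$ has a type if and only if, for some $n$, we have $\ord_a\varphi(x)\equiv n\ord_ax\pmod p$ at all points $a\notin T$. For $p=0$, congruence means equality.

\begin{lemma}\label{dense}
The elements that have a type are dense in $U$.
\end{lemma}

\begin{proof}
Let $k$ be finite. The zeros outside $\Sigma$ of a generator $z$ of a prime ideal are simple and conjugate, so $\varphi(z)\in L$ has the same order at all of them. Thus $z$ has a type, and Theorem~\ref{Dirichlet} applies.

Now let $k$ be infinite, and let $W$ be a neighborhood of some $x\in U$. Choose a point $b\notin T$ with $x(b)\ne0$. By Riemann--Roch there is $y\in\bar L$ that vanishes on $T$ and has its only pole at $b$, of order not divisible by $p$. In particular, $dy\neq0$. For $f\in\bar L^\times$ with $\ord_bf=0$, the residue theorem gives
$$\lambda(f):=\sum_{a\ne b}\ord_a(f)\,y(a)=-\operatorname{Res}_b(y\dlog f).$$
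So $\lambda$ is $b$-adically locally constant. Hence there is a coprime coset $x+I\subset W$, with $I$ vanishing at $b$, on which $\lambda(z)=\lambda(x)$ and $\lambda(\varphi(z))=\lambda(\varphi(x))$.

Let $B$ be the divisor of $I$, and let $D$ be a large multiple of $\Sigma$, of degree $d$, with $x\in H^0(C,D)$. Put $H=H^0(C,D-B)\subset I$, and regard $A=x+H$ as an affine space over $k$. Its elements do not vanish on the support of $B$. By Riemann--Roch,
\begin{equation}\label{RR}
\begin{minipage}{0.85\textwidth}
sections in $H\otimes\bar k$ can be prescribed arbitrarily on any effective divisor of degree at most $d-\deg B-2g+1$.
\end{minipage}
\end{equation}
In particular, vanishing at a given point outside $\Sigma$ and $B$ has codimension one in $A$, and vanishing doubly has codimension two. So there is a non-empty Zariski open set $A_0\subset A_{\bar k}$ whose elements $z$ have pole divisor exactly $D$ and have $d$ simple zeros $a_1,\dots,a_d$, none of which lies in $T$ or is a zero of $dy$.

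For a $k$-point $z$ of $A_0$ put $\nu_i=\ord_{a_i}\varphi(z)$. Since $\varphi$ is tame and $y$ vanishes on $T$,
\begin{equation}\label{sums}
\sum_iy(a_i)=\lambda(x),\qquad\sum_i\nu_i\,y(a_i)=\lambda(\varphi(x)).
\end{equation}
It suffices to find $z$ for which all $\nu_i$ are congruent modulo $p$.
\smallskip

{\em Case $p>0$.} The tuples $(z,a_1,\dots,a_d)$ form a finite \'etale cover $Z$ of $A_0$. Let $\nu\in(\IZ/p\IZ)^d$ be a non-constant vector, and let $\nu_0$ be one of its most frequent entries. Consider the function $\Phi_\nu=\sum_i(\nu_i-\nu_0)y(a_i)$ on $Z$. Its derivative in the direction $v\in H\otimes\bar k$ is
$$-\sum_i(\nu_i-\nu_0)\,v(a_i)\,\frac{dy}{dz}(a_i).$$
At least one and at most $d-d/p$ of the coefficients $\nu_i-\nu_0$ are non-zero. We may assume that $d/p\ge\deg B+2g-1$. Then by \eqref{RR} the corresponding values $v(a_i)$ can be prescribed arbitrarily. So the differential of $\Phi_\nu$ vanishes nowhere, and the level set $\{\Phi_\nu=\lambda(\varphi(x))-\nu_0\lambda(x)\}$ has smaller dimension than $A$.

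There are finitely many vectors $\nu$, and $k$ is infinite. Hence some $k$-point $z$ of $A_0$ lies outside the images of all these level sets. By \eqref{sums}, its vector $(\nu_i)$ is constant modulo $p$.
\smallskip

{\em Case $p=0$.} The triples $(z,a,a')$, where $z\in A_0$ and $a\ne a'$ are zeros of $z$, form a finite \'etale cover of $A_0$. By \eqref{RR}, it is an open subset of an affine bundle over an open subset of $C\times C$. So it is irreducible.

Choose a finitely generated subfield $k_0\subset k$ and a finite extension $k_1\subset\bar k$ of $k_0$ such that $C,\Sigma,B,x$ are defined over $k_0$, while $y$, $A_0$, $\lambda(x)$, $\lambda(\varphi(x))$ are defined over $k_1$. Theorem~\ref{Hilbert} gives a $k_0$-point $z$ of $A_0$ such that the absolute Galois group of $k_1$ acts doubly transitively on $a_1,\dots,a_d$. The permutation representation $\IQ^d$ is then the direct sum of the constants and an irreducible representation.

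By \eqref{sums}, the subrepresentation $\{\mu\in\IQ^d:\sum_i\mu_iy(a_i)\in k_1\}$ contains the constants and $\nu$. If $\nu$ were non-constant, it would be all of $\IQ^d$. Then the conjugate elements $y(a_i)$ would lie in $k_1$ and so would coincide. This is impossible for $d>\deg y$.
\end{proof}

\begin{lemma}\label{type}
All elements of $U$ have a common type.
\end{lemma}

\begin{proof}
Fix $x\in U$ and a point $b\notin T$ with $x(b)\ne0$. Let $r$ be the number of points that lie in $T$ or are zeros of $x$. For $z$ in some neighborhood $W_x$ of $x$, the differentials $\dlog z-\dlog x$ and $\dlog\varphi(z)-\dlog\varphi(x)$ vanish at $b$ to order greater than $2g+r$. If $(n,\omega)$ is a type of such a $z$, then so does $\dlog\varphi(x)-n\dlog x-\omega$. This differential has at most $r$ poles, all simple, so it is zero. Thus every type of an element of $W_x$ is a type of $x$. By Lemma~\ref{dense}, every element of $U$ has a type.

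Let $U_0$ be the set of $x\in U$ that have a simple zero outside $T$. It is thick, because infinitely many closed points of $C$ have separable residue fields. An element of $U_0$ has only one type, since the residue at such a zero determines $n$. So the type is locally constant on the connected space $U_0$, and hence constant. As $U_0$ meets every $W_x$, this type belongs to all $x\in U$.
\end{proof}

\begin{lemma}\label{functions}
Theorem~\ref{monomial} holds for function rings.
\end{lemma}

\begin{proof}
Fix $x_0\in U$. We first find $n\in\IZ$ such that
$$\varepsilon(x)=\frac{\varphi(x)\,x^{-n}}{\varphi(x_0)\,x_0^{-n}}$$
belongs to $\bar k$ for all $x\in U$. If $p=0$, this is immediate from Lemma~\ref{type}.

Let $p>0$. The kernel of $d$ on $F$ is $F^p$, so Lemma~\ref{type} gives $\varphi(x)=c_1x^{n_1}\varphi_1(x)^p$ with $c_1\in F^\times$ and $n_1\in\IZ$. The map $\varphi_1$ is again tame, after adding the zeros and poles of $c_1$ to $T$. By induction, for each $j$ there are $c_j,n_j$ such that $\varphi(x)/(c_jx^{n_j})$ is a $p^j$-th power for all $x\in U$. Choose $x_1\in U$ and a point $a$ with $\ord_a(x_1/x_0)=1$, and put $n=\ord_a(\varphi(x_1)/\varphi(x_0))$. Then $n\equiv n_j\pmod{p^j}$ for all $j$. So $\varepsilon(x)$ is a $p^j$-th power for all $j$, and therefore $\varepsilon(x)\in\bar k$.

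At each $x$ the map $\varepsilon$ is continuous for some $b$-adic topology, and $\bar k$ is discrete in that topology. So $\varepsilon$ is locally constant. Since $U$ is connected and $\varepsilon(x_0)=1$, we get $\varepsilon=1$.
\end{proof}

\section{Homeomorphisms of Golomb spaces}

We can now state the two main theorems.

\begin{theorem}\label{mainN}
If $h:U\to V$ is a homeomorphism between superconnected open subspaces of $\IN_\tau$, then $U=V$ and $h$ is the identity.
\end{theorem}

\begin{theorem}\label{mainR}
Let $R$ be any Dedekind domain and $S$ be an arithmetic domain. Let $h:U\to V$ be a homeomorphism between non-empty superconnected open subspaces of $G(R)$ and $G(S)$; for example, $U=G(R)$ and $V=G(S)$. Then:
\begin{enumerate}
\item there are a unit $u\in S$ and an isomorphism of multiplicative monoids $\sigma:R\to S$ such that $h(x)=u\sigma(x)$ for all $x\in U$;
\item $\sigma$ is a ring isomorphism if $S$ is a number ring or a function ring over an admissible field;
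\item $\sigma$ is a ring isomorphism if $R=k_1[X]$ and $S=k[X]$ for a field $k_1$ and an algebraically closed field $k$.
\end{enumerate}
\end{theorem}

The three items of Theorem~\ref{mainR} are established in Lemmas~\ref{sigma}, \ref{additive} and \ref{closed}. Theorem~\ref{mainN} is deduced after Lemma~\ref{char}.

To cover both theorems, let $h:U\to V$ be a homeomorphism between non-empty superconnected open subsets of Golomb monoids $M\subset R$ and $M'\subset S$, where $S$ is arithmetic. Let $K$ and $L$ be the fraction fields of $R$ and $S$. By Lemma~\ref{thick}, $U$ and $V$ are thick, so Proposition~\ref{primes} provides a bijection $P\mapsto P'$. For $a\in M$ put $U_a=U\cap a^{-1}U$. By Lemma~\ref{filter}, finite intersections of the sets $U_a$ are thick and open.

We conjugate multiplication by $a$ with $h$. This was done for powers in \cite{BMT}, and for multiplication by units in \cite{S3}.

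\begin{lemma}\label{mult}
There is a multiplicative map $c:M\to L^\times$ such that $h(ax)=c(a)h(x)$ for all $a\in M$ and $x\in U_a$.
\end{lemma}

\begin{proof}
The set $h(U_a)$ is open and superconnected, and hence thick. By Proposition~\ref{primes}, the map $y\mapsto h(a\,h^{-1}(y))$ on $h(U_a)$ satisfies the assumption of Theorem~\ref{monomial} with $T=\{P':a\in P\}$. So
$$h(ax)=c(a)\,h(x)^{n(a)}\qquad(x\in U_a).$$
Here $c(a)$ and $n(a)$ are unique, since $U_a$ is infinite.

Let $P$ be a prime with $a\notin P$. Taking $x\in U_a\setminus P$ shows that $c(a)$ is a $P'$-unit. Taking $x\in U_a\cap P$ then shows that $n(a)\ge1$. Computing $h(abx)$ in two ways for $x\in U_b\cap U_{ab}$ gives
$$n(ab)=n(a)n(b)\quad\text{and}\quad c(ab)=c(a)c(b)^{n(a)}.$$

If $a,x,ax\in U$, then $h(ax)=h(xa)$ yields
\begin{equation}\label{sym}
c(a)\,h(x)^{n(a)}=c(x)\,h(a)^{n(x)}.
\end{equation}
Given $a,b\in U$, choose a prime $P$ with $ab\notin P$ and a point $x\in U_a\cap U_b\cap P$. Applying $v_{P'}$ to \eqref{sym} for $a$ and for $b$, we get
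$$n(a)\,v_{P'}(h(x))=v_{P'}(c(x))=n(b)\,v_{P'}(h(x)).$$
Since $v_{P'}(h(x))>0$, the function $n$ is constant on $U$. Now for any $a\in M$ and $x\in U_a$ we have $n(a)n(x)=n(ax)=n(x)$. So $n(a)=1$.
\end{proof}

\begin{lemma}\label{sigma}
There are a group isomorphism $\sigma:\langle M\rangle\to\langle M'\rangle$ and a unit $u\in M'$ such that $h=u\sigma$ on $U$. For each prime $P$ we have $v_{P'}\circ\sigma=v_P$, and $\sigma$ is a homeomorphism for the $P$-adic and $P'$-adic topologies. In particular, $\sigma(M)=M'$.
\end{lemma}

\begin{proof}
Extend $c$ to a homomorphism $\sigma:\langle M\rangle\to L^\times$. For $a,b\in U$ take $x\in U_a\cap U_b$. By \eqref{sym}, $h(a)/c(a)=h(x)/c(x)=h(b)/c(b)$. So $h=u\sigma$ on $U$ for a constant $u$, and
$$\sigma(x/y)=h(x)/h(y)\qquad(x,y\in U).$$
Every element $a/b$ of $\langle M\rangle$ is a quotient $az/bz$ of elements of $U$: take $z\in U_a\cap U_b$. Likewise, every element of $\langle M'\rangle$ is a quotient of elements of $V$. Hence $\sigma$ is an isomorphism onto $\langle M'\rangle$, and $\sigma^{-1}$ is given by the same formula with $h^{-1}$ in place of $h$. So each argument below also applies to $\sigma^{-1}$.

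Fix a prime $P$ and $x_0\in U\setminus P$. A $P$-unit $t\in\langle M\rangle$ can be written as $a/b$ with $a,b\in M\setminus P$. For any $m\ge1$, thickness lets us choose $z\in U_a\cap U_b$ with $bz\equiv x_0\pmod{P^m}$. Then $\sigma(t)=h(az)/h(bz)$ is a $P'$-unit. If $t\equiv1\pmod{P^m}$, then also $az\equiv x_0\pmod{P^m}$. So the $P$-adic continuity of $h$ at $x_0$ implies the continuity of $\sigma$ at $1$, and hence everywhere.

Since $\sigma$ maps the $P$-units onto the $P'$-units, $v_{P'}\circ\sigma=\pm v_P$. The sign is $+$, because $h(U\cap P)\subset P'$. Finally, $u=h(x_0)/\sigma(x_0)$ belongs to $\langle M'\rangle$ and is a $P'$-unit for every $P$.
\end{proof}

The use of $\ell$-th powers in the next lemma follows \cite{S3}.

\begin{lemma}\label{char}
The fields $R/P$ and $S/P'$ have the same characteristic. If $S$ is a number ring or a function ring over an admissible field, then $t\equiv1\pmod P$ implies $\sigma(t)\equiv1\pmod{P'}$ for all $t\in\langle M\rangle$.
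\end{lemma}

\begin{proof}
Let $\ell$ be a prime number, and let $t\ne1$ be congruent to $1$ modulo $P$. Then $v_P(t^\ell-1)>v_P(t-1)$ if $\ell\in P$, and $v_P(t^\ell-1)=v_P(t-1)$ otherwise. So $t^{\ell^j}\to1$ in the $P$-adic topology if and only if $\ell\in P$. Take $t\neq1$ so close to $1$ that also $\sigma(t)\equiv1\pmod{P'}$. Since $\sigma$ is a homeomorphism, we conclude that $\ell\in P$ if and only if $\ell\in P'$.

Now let $t\equiv1\pmod P$ be arbitrary. If the common characteristic is $\ell>0$, then $\sigma(t)^{\ell^j}\to1$. So the residue of $\sigma(t)$ is a root of unity of $\ell$-power order, and hence equals $1$.

If the characteristic is zero, then $S/P'$ is a finite extension of the admissible field $k$. For each $m$, the binomial series shows that $t$ is a $P$-adic limit of $m$-th powers. The same then holds for $\sigma(t)$. So the residue of $\sigma(t)$ is an $m$-th power for all $m$, and hence equals $1$.
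\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainN}]
We may assume that $U\ne\emptyset$. Here $M=M'=\IN_\tau$, so $u=1$. By Lemma~\ref{char}, $P'=P$ for all $P$. Thus $h$ preserves all $p$-adic valuations, and these determine a positive integer.
\end{proof}

From now on $M=G(R)$ and $M'=G(S)$. Put $\sigma(0)=0$. As $\sigma$ preserves valuations, it becomes a homeomorphism $K\to L$ for every pair $P,P'$, and $\sigma(R)=S$. Also $\sigma(-1)=-1$, because $\sigma$ maps the square roots of $1$ onto the square roots of $1$.

\begin{lemma}\label{additive}
If $S$ is a number ring or a function ring over an admissible field, then $\sigma$ is additive.
\end{lemma}

\begin{proof}
Consider the map
$$\psi:S\to S,\qquad\psi(y)=\sigma\big(\sigma^{-1}(y+1)-1\big).$$
It is a bijection fixing $0$, and it is continuous in every $P'$-adic topology. If $\psi(y)\in P'$, then $\sigma^{-1}(y+1)\equiv1\pmod P$, and Lemma~\ref{char} gives $y\in P'$. So Theorem~\ref{monomial} applies to $\psi|G(S)$ with $T=\emptyset$, and $\psi(y)=cy^n$ for $y\ne0$.

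From $\psi(-1)=\sigma(-1)=-1$ we get $c=\pm1$. Hence $\psi$ multiplies all valuations by $n$. Since $\psi$ permutes $S\setminus\{0\}$, this forces $n=1$, and then $c=1$.

Thus $\sigma(t-1)=\sigma(t)-1$ for all $t\in R$. Every $t\in K$ is a $P$-adic limit of elements of $R$ for some $P$, so the identity holds on $K$. Therefore $\sigma(a-b)=\sigma(b)\sigma(a/b-1)=\sigma(a)-\sigma(b)$ for all $a,b\in K$ with $b\ne0$.
\end{proof}

\begin{lemma}\label{closed}
If $R=k_1[X]$ and $S=k[X]$ with $k$ algebraically closed, then $\sigma$ is additive.
\end{lemma}

\begin{proof}
By Lemmas~\ref{char} and \ref{additive}, we may assume that both fields have characteristic zero. Every $P'$-unit is a limit of $m$-th powers for each $m$, and so is every $P$-unit. Hence all finite extensions of $k_1$ have divisible multiplicative groups. By Kummer theory, none of them has a cyclic extension of prime degree. So $k_1$ is algebraically closed.

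Since $\sigma$ preserves valuations, $\sigma(k_1^\times)=k^\times$ and $\sigma(X-a)\in k^\times(X-\theta(a))$ for a bijection $\theta:k_1\to k$. Composing $\sigma$ with an affine substitution, we may assume that $\theta(0)=0$ and $\theta(1)=1$.

Fix $b\in k_1$. For $f\in K$ with $\ord_bf=0$, let $\chi(f)\in k$ be the value at $\theta(b)$ of the logarithmic derivative of $\sigma(f)$. The homomorphism $\chi$ vanishes on $k_1^\times$. By continuity, it factors through the units of $k_1[X]/(X-b)^N$ for some $N$. In this ring
$$1-t(X-b)=\prod_{j=1}^{N-1}\exp\big(-t^j(X-b)^j/j\big).$$
The maps $\alpha_j(s)=\chi(\exp(s(X-b)^j/j))$ from $k_1$ to $k$ are additive, and hence $\IQ$-linear. Evaluating $\chi$ at $X-b-1/t$ gives
\begin{equation}\label{poly}
\frac1{\theta(b+1/t)-\theta(b)}=\sum_{j=1}^{N-1}\alpha_j(t^j)\qquad(t\in k_1^\times).
\end{equation}

Fix $a\in k_1$ and $v\in k_1^\times$, and put $q(r)=\theta(a+rv)$ for $r\in\IQ$. For each $r_0\in\IQ$, formula \eqref{poly} with $b=a+r_0v$ shows that $1/(q(r)-q(r_0))$ is a non-zero polynomial in $1/(r-r_0)$ without constant term. So $q$ is a rational function over $k$ that has a pole at $\infty$ and takes the value $q(r_0)$ only at $r_0$. In characteristic zero, a rational function with infinitely many one-point fibers has degree one. Hence $q$ is affine. Therefore $\theta$ preserves midpoints, and so it is $\IQ$-linear.

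For $b=0$, comparing degrees of homogeneity in \eqref{poly} gives $1/\theta(1/t)=\alpha_1(t)$. Hua's identity $\frac1{a-a^2}=\frac1a+\frac1{1-a}$ and the additivity of $\alpha_1$ now yield $\theta(a^2)=\theta(a)^2$. So $\theta$ is a field isomorphism. Let $\rho:k_1[X]\to k[X]$ apply $\theta$ to the coefficients. The map $\sigma\circ\rho^{-1}$ preserves each valuation and fixes $1$. By Theorem~\ref{monomial} it is a monomial, so it is the identity.
\end{proof}

\begin{corollary}
Let $S$ be a finitely generated Dedekind domain, or a polynomial ring in one variable over an admissible field. Then the homeomorphism group of $G(S)$ is $S^\times\rtimes\operatorname{Aut}(S)$, and every Dedekind domain whose Golomb space is homeomorphic to $G(S)$ is isomorphic to $S$.
\end{corollary}

\begin{corollary}
The space $\IN_\tau$ is not homeomorphic to any of its proper open subspaces. It has continuum many pairwise non-homeomorphic rigid open subspaces.
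\end{corollary}

\begin{proof}
The first assertion is a special case of Theorem~\ref{mainN}. Each progression $x+q\IZ$ with a prime $q\nmid x$ contains only finitely many factorials. So every set $E\subset\{n!:n\in\IN\}$ is closed. By Lemma~\ref{thick}, $\IN\setminus E$ is superconnected, and Theorem~\ref{mainN} applies to these subspaces.
\end{proof}

\section{Flexible Golomb spaces and subspaces}

In this section two back-and-forth constructions show that the main theorems need both an assumption on the ring and an assumption on the open sets.

Let $P\subset R$ and $Q\subset S$ be primes. A {\em matching} for $(P,Q)$ consists of finite partitions of $R\setminus P$ and $S\setminus Q$ into non-empty $P$-adically and $Q$-adically open pieces, together with a bijection between the pieces. It is {\em trivial} if there is only one piece. A pair $(x,y)$ {\em respects} the matching if either $x\in P$ and $y\in Q$, or $x$ and $y$ lie in corresponding pieces.

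Suppose that all pairs of a finite injective map $f$ respect a matching, and let $x\in\dom(f)\setminus P$. For all large $m$, we can split $x+P^m$ and $f(x)+Q^m$ off their pieces and match them with each other. The new matching is still respected by $f$. We call this {\em refining at $x$}.

\begin{theorem}\label{flex}
Let $R,S$ be countable principal ideal domains with infinitely many primes, in which every coprime coset contains a unit. For every bijection $P\mapsto P'$ between their primes there is a homeomorphism $h:G(R)\to G(S)$ with $\Pi_{h(x)}=\{P':P\in\Pi_x\}$ for all $x$.
\end{theorem}

\begin{proof}
At each stage we have a finite injective map $f$ from $G(R)$ to $G(S)$ and a matching for every pair $(P,P')$. Almost all of these matchings are trivial, and all are respected by $f$. We start with the empty map and trivial matchings.

Any $x\in G(R)$ can be added to $\dom(f)$. Indeed, choose $y_0\in S$ with $\Pi_{y_0}=\{P':P\in\Pi_x\}$. For a unit $e$, the pair $(x,ey_0)$ respects all matchings as soon as $e$ satisfies finitely many congruences, which define a coprime coset. This coset contains infinitely many disjoint coprime cosets, and hence infinitely many units. So we can take $f(x)=ey_0$ outside the current range. By symmetry, any point of $G(S)$ can be added to the range.

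In countably many steps, add all points on both sides, and refine the matching for $(P,P')$ at $x$, with arbitrarily large $m$, for all $x$ and all $P\not\ni x$. The union $h$ of the finite maps is a bijection with the required prime divisors. It satisfies $h(x+P^m)=h(x)+(P')^m$ for all $x\notin P$ and arbitrarily large $m$. These cosets form neighborhood subbases at $x$ and $h(x)$, so $h$ is a homeomorphism.
\end{proof}

\begin{corollary}
There are continuum many pairwise non-isomorphic principal ideal domains in $\IQ$, each with infinitely many maximal ideals, whose Golomb spaces are homeomorphic.
\end{corollary}

\begin{proof}
Let $\Lambda$ be an infinite set of prime numbers with $\sum_{p\in\Lambda}1/p<\infty$. Let $R_\Lambda$ be obtained from $\IZ$ by inverting all primes outside $\Lambda$. This ring determines $\Lambda$ as the set of non-invertible prime numbers. By Dirichlet's theorem, the reciprocals of the primes in a coprime progression have infinite sum. So every coprime coset of $R_\Lambda$ contains a prime number outside $\Lambda$, which is a unit. Apply Theorem~\ref{flex}.
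\end{proof}

\begin{theorem}\label{local}
Let $M,M'$ be Golomb monoids of countable Dedekind domains $R,S$. Let $Y=M\cap(a+I)$ and $Y'=M'\cap(b+J)$, where $a+I$ and $b+J$ are coprime cosets of proper ideals. Then every bijection between finite subsets of $Y$ and $Y'$ extends to a homeomorphism $Y\to Y'$.
\end{theorem}

\begin{proof}
Now each stage consists of:
\begin{itemize}
\item a finite injective map $f$ from $Y$ to $Y'$;
\item finite partitions of $Y$ and $Y'$ into non-empty $I$-adically and $J$-adically open {\em cells}, with a bijection between the cells;
\item for each cell of $Y$, a bijection between a finite set of primes not containing $I$ and a finite set of primes not containing $J$, with a matching for each pair of corresponding primes.
\end{itemize}
We require that $x$ and $f(x)$ lie in corresponding cells and respect all matchings of the cell of $x$. We start with the given map, one cell and no primes.

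Any $x\in Y$ can be added to $\dom(f)$. By the Chinese Remainder Theorem, the requirements on $f(x)$ are satisfied on the trace of a coset on $M'$, which is infinite. Similarly, any point of $Y'$ can be added to the range.

Let $x\in\dom(f)$, and let $P$ be a prime with $x\notin P$ and $I\not\subset P$. For large $m$, split $Y\cap(x+I^m)$ and $Y'\cap(f(x)+J^m)$ off their cells and make them correspond. Both parts inherit the matchings of the old cell. Now $x$ is the only point of $\dom(f)$ in its cell. So if $P$ has no partner in this cell, we may pair it, by the trivial matching, with an unused prime that contains neither $J$ nor $f(x)$. Let $Q$ be the partner of $P$, and refine their matching at $x$ with a large exponent $m'$. Any bijection obeying this stage maps
$$Y\cap(x+I^m)\cap(x+P^{m'})\quad\text{onto}\quad Y'\cap(f(x)+J^m)\cap(f(x)+Q^{m'}),$$
and the latter set is a neighborhood of $f(x)$.

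In countably many steps, add all points on both sides. Perform the last operation for all $x$, all such $P$ and arbitrarily large exponents, and do the same with the roles of $Y$ and $Y'$ exchanged. The sets on the left form a neighborhood subbase at $x$, so the resulting bijection is open. By symmetry, it is continuous.
\end{proof}

\begin{corollary}
The open subspaces $\IN\cap(a+b\IZ)$ of $\IN_\tau$, with coprime $a$ and $b>1$, are topologically homogeneous and homeomorphic to each other.
\end{corollary}

Thus the rigidity of $\IN_\tau$ is a global phenomenon: any two points are interchangeable locally. The open sets in this corollary are totally disconnected, and we could not decide the intermediate case.

\begin{problem}
Is every homeomorphism between connected open subspaces of $\IN_\tau$ the identity?
\end{problem}

For arithmetic domains, Theorem~\ref{mainR} leaves one question open.

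\begin{problem}
Is the multiplicative isomorphism $\sigma$ in Theorem~\ref{mainR} always additive when $S$ is a function ring over a non-admissible field of characteristic zero?
\end{problem}

\end{document}
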